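\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Schur forms and quaternionic determinants]{Positivity of Schur forms
via quaternionic determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X.~Wan's theorems that the Schur forms of a strongly
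decomposably positive vector bundle are weakly positive in type I and positive
in type II. The main point is that the value of a Schur form on a complex
subspace is an average of determinants of quaternionic matrices, and such
determinants are never negative. The proof includes S.~Finski's theorem for
(dual) Nakano positive bundles. With one more paragraph, it yields the weak
positivity of Schur forms for all decomposably positive vector bundles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a holomorphic vector bundle $E$ of rank $r$ on an $n$-dimensional
complex manifold $X$, with a Hermitian metric $h^E$ and Chern curvature $R^E$.
The Chern form $c_i(E,h^E)$ is the component of bidegree $(i,i)$ of
$\det(\mathrm{Id}_E+\frac{\ii}{2\pi}R^E)$. For $1\leq k\leq n$, write
$\Lambda(k,r)$ for the set of integer sequences
$r\geq\lambda_1\geq\dots\geq\lambda_k\geq0$ with sum $k$. The Schur form of
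$\lambda\in\Lambda(k,r)$ is the real $(k,k)$-form
\[
 P_\lambda(c(E,h^E))=\det\bigl(c_{\lambda_i-i+j}(E,h^E)\bigr)_{1\leq i,j\leq k},
\]
where $c_i=0$ for $i\notin[0,r]$.

Fulton and Lazarsfeld \cite{FL} showed that the classes of these forms are
numerically positive when $E$ is ample. The pointwise counterpart goes back to
Griffiths \cite{Gri}; we state it as in \cite{Fin}.

\begin{question}[Griffiths]\label{q}
Does Griffiths positivity of $(E,h^E)$ force all its Schur forms to be weakly
positive?
\end{question}

Positive answers for particular forms were obtained by Griffiths \cite{Gri},
Guler \cite{Gul}, Diverio--Fagioli \cite{DF} and Wan \cite{Wan26}. However, a
recent preprint of Du \cite{Du} gives counterexamples in every rank $r\geq9$.
Under stronger curvature assumptions, Bott--Chern \cite{BC} and Li \cite{Li}
proved non-negativity of Chern forms and of Schur forms respectively, and Finski
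\cite[Theorem 1.1]{Fin} proved that the Schur forms of a (dual) Nakano positive
bundle are positive. Wan \cite{Wan} then introduced two common generalizations
of Nakano and dual Nakano positivity, recalled in Definition \ref{def:types},
and stated the following results. Our purpose is to give them a simple proof.

\begin{theorem}[Wan \cite{Wan}]\label{thm:I}
If $(E,h^E)$ is strongly decomposably positive of type I, then
$P_\lambda(c(E,h^E))$ is weakly positive for all $1\leq k\leq n$ and
$\lambda\in\Lambda(k,r)$.
\end{theorem}

\begin{theorem}[Wan \cite{Wan}]\label{thm:II}
If $(E,h^E)$ is strongly decomposably positive of type II, then
$P_\lambda(c(E,h^E))$ is positive for all $1\leq k\leq n$ and
$\lambda\in\Lambda(k,r)$. In particular, this holds for Nakano positive and for
dual Nakano positive bundles (Finski \cite{Fin}).
\end{theorem}

The proof has two steps. By Schur's lemma, a Schur form is a positive multiple
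of an average of determinants of $k\times k$ matrices of $(1,1)$-forms. By
Wick's formula, the value of each of these determinants on a $k$-dimensional
subspace is a Gaussian average of numbers
\[
 \det\begin{pmatrix}A&\ov B\\-B&\ov A\end{pmatrix}\geq0,
 \qquad A,B\in\mathrm M_k(\C).
\]
Here $A$ comes from the Nakano part of the curvature and $B$ from the dual
Nakano part. Strict positivity follows by looking at $A=I$, $B=0$. Type II
reduces to the Nakano case by transposing one block of the curvature matrix.

The proof in \cite{Wan} uses rank criteria derived from Choi's theorem, the
Fulton--Lazarsfeld expansion of Schur polynomials in matrix coefficients of the
symmetric group, and an analysis of when that expansion vanishes. For type II
it adds the Littlewood--Richardson rule for forms. Finski's proof uses a
Kempf--Laksov formula for forms. None of these is needed here: besides linear
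algebra and Gaussian moments, we use only Schur's lemma and the fact that Schur
polynomials are irreducible characters of $\mathrm{GL}_r(\C)$. Our argument also
covers the subspaces not adapted to the type I splitting, which the computation
in \cite{Wan} leaves out (Remark \ref{rem:split}).

The same formulas apply to Finski's decomposably positive bundles, a class that
contains both types. This gives the following statement, which to our knowledge
is new.

\begin{theorem}\label{thm:dec}
All Schur forms of a decomposably positive vector bundle are weakly positive.
\end{theorem}

\begin{remark}
The individual tools are known. Factoring the curvature into $1$-forms is the
starting point of \cite{BC,Li,Fin,Wan}. A reduction of Schur forms to top Chern
forms, by push-forward, is due to Finski \cite{Fin}. The one we use is the
classical integral formula for spherical polynomials \cite[Chapter XI]{FK}.
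Gaussian averages represent the Euler form in \cite{Nic} and the top Chern form
in \cite{Du}; Du's integrand differs from ours and has no definite sign. The
inequality displayed above is the non-negativity of Study's determinant
\cite{Asl}, and the same symmetry is used to remove signs from Gaussian
integrals of fermionic determinants in physics \cite{WZ}. That transposition
exchanges the two Nakano conditions without changing determinants is noted in
\cite{Chen}. What we add is the identity \eqref{eq:gauss}, with the sign that
makes its integrand quaternionic, and the way these tools are combined.
\end{remark}

Section \ref{sec:bundles} puts the curvature conditions in matrix form, and
Section \ref{sec:forms} treats determinants. Theorems \ref{thm:I} and
\ref{thm:II} are proved in Sections \ref{sec:I} and \ref{sec:II}. Section
\ref{sec:dec}, on which nothing earlier depends, proves Theorem \ref{thm:dec}.

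\section{Strongly decomposably positive vector bundles}\label{sec:bundles}

This section fixes notation and recalls the two types of positivity. All our
arguments take place at a single point $x\in X$. We put $T=T_x^{1,0}X$ and write
$dz^1,\dots,dz^n$ for a basis of $T^*$.

\subsection{Curvature matrices}

Let $M$ be a square matrix of $(1,1)$-forms,
\[
 M_{ij}=\ii\sum_{\alpha,\beta}m_{i\alpha,j\beta}\,dz^\alpha\wedge d\bar z^\beta .
\]
We call $M$ \emph{Nakano positive} (resp.\ \emph{non-negative}) if its
coefficient matrix $(m_{i\alpha,j\beta})$ is Hermitian and positive definite
(resp.\ semidefinite). We call $M$ \emph{dual Nakano positive} if the transpose
$M^\top=(M_{ji})$ is Nakano positive. We need two elementary facts.

\begin{itemize}
\item[(N1)] Nakano positivity and non-negativity are preserved by block diagonal
sums, and by $M\mapsto u^*Mu$ for a constant matrix $u$ with linearly
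independent columns.
\item[(N2)] A Nakano non-negative $k\times k$ matrix can be written as
\[
 M_{ij}=\ii\sum_p a_{ip}\wedge\ov{a_{jp}},\qquad a_{ip}\in T^*.
\]
If $M$ is Nakano positive, the $k$-tuples $(a_{1p},\dots,a_{kp})$ span
$(T^*)^k$.
\end{itemize}
Indeed, the two operations in (N1) amount to taking an orthogonal sum of
Hermitian forms and restricting a Hermitian form to a subspace. For (N2), write
the coefficient matrix as $SS^*$ with $S$ square, and put
$a_{ip}=\sum_\alpha S_{i\alpha,p}\,dz^\alpha$. In the positive case $S$ is
invertible.

In a unitary frame of $E_x$, let $\Theta$ be the $r\times r$ matrix with entries
\[
 \Theta_{ij}=\frac{\ii}{2\pi}\sum_{\alpha,\beta}
 R_{i\bar j\alpha\bar\beta}\,dz^\alpha\wedge d\bar z^\beta .
\]
The bundle is (dual) Nakano positive at $x$ exactly when $\Theta$ is. Forms of
even degree commute, so determinants of such matrices obey the usual rules. For
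any $r\times r$ matrix $M$ with commuting entries, define $c_i(M)$ by
$\det(I+tM)=\sum_i c_i(M)t^i$ and set $P_\lambda(M)=\det(c_{\lambda_i-i+j}(M))$.
Then $P_\lambda(c(E,h^E))=P_\lambda(\Theta)$ at $x$.

\subsection{Strongly decomposable positivity}

In this notation, the definitions of \cite[Section 2.2]{Wan} read as follows.

\begin{definition}\label{def:types}
The bundle $(E,h^E)$ is strongly decomposably positive
\begin{itemize}
\item of type I if at each point there is a splitting $T=U\oplus V$ such that
$R^E(U,\ov V)=0$, the restriction of $\Theta$ to $U$ is Nakano positive, and its
restriction to $V$ is dual Nakano positive;
\item of type II if at each point there is a unitary frame in which
$\Theta=\diag(\Theta_1,\Theta_2)$, with $\Theta_1$ Nakano positive and
$\Theta_2$ dual Nakano positive.
\end{itemize}
Either summand, or either block, may be absent.
\end{definition}

\section{Positivity of determinants of differential forms}\label{sec:forms}

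In this section we prove the key estimate, Proposition \ref{prop:det}. Recall
that a real $(k,k)$-form $\nu$ is \emph{positive} if
\[
 \nu\wedge(\ii)^{(n-k)^2}\beta\wedge\ov\beta
\]
is a positive multiple of
$dV=\bigwedge_{\alpha=1}^n\ii\,dz^\alpha\wedge d\bar z^\alpha$ for every non-zero
$(n-k,0)$-form $\beta$. It is \emph{weakly positive} if this holds whenever
$\beta\neq0$ is decomposable, that is, a wedge product of $(1,0)$-forms.

\subsection{Two classical lemmas}

Let $\EE$ denote integration over $\zeta\in\C^m$ against the Gaussian density
$\pi^{-m}e^{-|\zeta|^2}$.

\begin{lemma}[Wick's formula]\label{lem:wick}
Let $x_{ip},y_{ip}$ $(1\leq i\leq k,\ 1\leq p\leq m)$ be complex $1$-forms of any
type. Put $\varphi_i=\sum_p\zeta_px_{ip}$ and
$\psi_i=\sum_p\bar\zeta_py_{ip}$. Then
\[
 \EE(\varphi_1\wedge\psi_1\wedge\dots\wedge\varphi_k\wedge\psi_k)
 =\det\Bigl(\sum_p x_{ip}\wedge y_{jp}\Bigr)_{1\leq i,j\leq k}.
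\]
\end{lemma}

\begin{proof}
Since $\EE(\zeta_p^a\bar\zeta_p^b)=a!\,\delta_{ab}$, the moment
$\EE(\zeta_{p_1}\cdots\zeta_{p_k}\bar\zeta_{q_1}\cdots\bar\zeta_{q_k})$ is the
number of $\sigma\in S_k$ such that $q_{\sigma(i)}=p_i$ for all $i$. For such a
$\sigma$, permuting the factors $y$ gives
\[
 \bigwedge_i x_{ip_i}\wedge y_{iq_i}
 =\sgn(\sigma)\bigwedge_i x_{ip_i}\wedge y_{\sigma(i)p_i}.
\]
Summing over $p_1,\dots,p_k$ and $\sigma$ produces the determinant.
\end{proof}

\begin{lemma}[Study]\label{lem:study}
For $A,B\in\mathrm M_k(\C)$, the matrix
$Q(A,B)=\left(\begin{smallmatrix}A&\ov B\\-B&\ov A\end{smallmatrix}\right)$ has
real non-negative determinant.
\end{lemma}

\begin{proof}
The matrix commutes with the antilinear map $J(v,w)=(-\bar w,\bar v)$, and
$J^2=-1$. So $J$ carries the generalized eigenspace of $\mu$ bijectively onto
that of $\bar\mu$, and the non-real eigenvalues occur in conjugate pairs. If
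$\mu$ is real, of multiplicity $d$, then $J$ acts on its generalized eigenspace
as $z\mapsto S\bar z$ with $S\ov S=-I_d$. Hence $(-1)^d=|\det S|^2$ and $d$ is
even. The product of all eigenvalues is therefore non-negative.
\end{proof}

\subsection{Positivity of determinants}

\begin{proposition}\label{prop:det}
Let $M,N$ be $k\times k$ matrices of $(1,1)$-forms, $k\leq n$, with $M$ Nakano
positive and $N$ Nakano non-negative. Then $\det(M+N^\top)$ is weakly positive,
and $\det M$ is positive.
\end{proposition}

\begin{proof}
By (N2), $M_{ij}=\ii\sum_pa_{ip}\wedge\ov{a_{jp}}$ and
$N_{ij}=\ii\sum_pb_{ip}\wedge\ov{b_{jp}}$. Thus
\[
 (M+N^\top)_{ij}=\ii\sum_p\bigl(a_{ip}\wedge\ov{a_{jp}}
 +\ov{b_{ip}}\wedge(-b_{jp})\bigr).
\]
Take a Gaussian vector $(\zeta,\zeta')$ and consider the $(1,0)$-forms
$a_i=\sum_p\zeta_pa_{ip}$ and $b_i=\sum_p\ov{\zeta'_p}\,b_{ip}$. Lemma
\ref{lem:wick}, with $\varphi_i=a_i+\ov{b_i}$ and $\psi_i=\ov{a_i}-b_i$, gives
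\begin{equation}\label{eq:gauss}
 \det(M+N^\top)=\EE\bigwedge_{i=1}^k\ii\,(a_i+\ov{b_i})\wedge(\ov{a_i}-b_i).
\end{equation}
As $M$ is Nakano positive, $(a_1,\dots,a_k)$ takes every value in $(T^*)^k$, by
(N2).

Let $\beta\neq0$ be a decomposable $(n-k,0)$-form. Choose the basis of $T^*$ so
that $\beta=dz^{k+1}\wedge\dots\wedge dz^n$. Let $A_{i\alpha}$ and $B_{i\alpha}$,
for $\alpha\leq k$, be the coefficients of $dz^\alpha$ in $a_i$ and $b_i$.
Multiplication by $\beta\wedge\ov\beta$ kills $dz^\alpha$ and $d\bar z^\alpha$ for
$\alpha>k$. Modulo these forms, the matrix expressing
$\varphi_1,\dots,\varphi_k,\psi_1,\dots,\psi_k$ in terms of
$dz^1,\dots,dz^k,d\bar z^1,\dots,d\bar z^k$ is $Q(A,B)$. Therefore
\begin{equation}\label{eq:quat}
 \det(M+N^\top)\wedge(\ii)^{(n-k)^2}\beta\wedge\ov\beta
 =\EE\bigl(\det Q(A,B)\bigr)\,dV .
\end{equation}
The integrand is continuous, it is non-negative by Lemma \ref{lem:study}, and it
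equals $1$ where $a_i=dz^i$ for all $i$ and $\zeta'=0$. So the integral is
positive.

Now take $N=0$, $b_{ip}=0$, and let $\beta\neq0$ be any $(n-k,0)$-form. With
$\gamma=a_1\wedge\dots\wedge a_k\wedge\beta$, formula \eqref{eq:gauss} gives
\[
 \det M\wedge(\ii)^{(n-k)^2}\beta\wedge\ov\beta
 =\EE\bigl((\ii)^{n^2}\gamma\wedge\ov\gamma\bigr).
\]
The integrand is a non-negative multiple of $dV$. It is non-zero when the $a_i$
are the $k$ basis forms absent from some monomial occurring in $\beta$. Hence
$\det M$ is positive.
\end{proof}

\section{Strongly decomposable positivity of type I}\label{sec:I}

We now pass from determinants to Schur forms and deduce Theorem \ref{thm:I}.

\subsection{Schur forms as averages of determinants}

Fix $\lambda\in\Lambda(k,r)$, with non-zero parts $\lambda_1,\dots,\lambda_l$.
For $u\in\mathrm U(r)$, let $u_j$ consist of the first $\lambda_j$ columns of
$u$. To an $r\times r$ matrix $M$ we attach the $k\times k$ matrix
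\[
 M_u=\diag(u_1^*Mu_1,\dots,u_l^*Mu_l).
\]

\begin{lemma}\label{lem:avg}
There is an integer $d_\lambda>0$ such that, for every $r\times r$ matrix $M$
over a commutative $\C$-algebra,
\begin{equation}\label{eq:avg}
 P_\lambda(M)=d_\lambda\int_{\mathrm U(r)}\det M_u\,du,
\end{equation}
where $du$ is the Haar probability measure.
\end{lemma}

\begin{proof}
Both sides are polynomials in the entries of $M$, so we may assume that
$M\in\mathrm{GL}_r(\C)$. The unit vector
\[
 e_\lambda=\bigotimes_{j=1}^l(e_1\wedge\dots\wedge e_{\lambda_j})
 \in\bigotimes_{j=1}^l\Lambda^{\lambda_j}\C^r
\]
is a highest weight vector, whose weight is the partition conjugate to
$\lambda$. The representation $\rho$ of $\mathrm{GL}_r(\C)$ that it generates is
irreducible, also under $\mathrm U(r)$, and has character
$\tr\rho(M)=P_\lambda(M)$; see \cite[\S6.1, \S15.5 and (A.6)]{FH}. Let
$d_\lambda$ be its dimension. By Schur's lemma,
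\[
 \int_{\mathrm U(r)}\rho(u^*Mu)\,du=\frac{P_\lambda(M)}{d_\lambda}\,\mathrm{Id},
\]
because the left side commutes with $\mathrm U(r)$ and has trace $P_\lambda(M)$.
Finally,
$\langle\rho(u^*Mu)e_\lambda,e_\lambda\rangle=\prod_j\det(u_j^*Mu_j)=\det M_u$.
\end{proof}

\subsection{Weak positivity of Schur forms}

\begin{proposition}\label{prop:schur}
Let $M,N$ be $r\times r$ matrices of $(1,1)$-forms, with $M$ Nakano positive and
$N$ Nakano non-negative. For $k\leq n$ and $\lambda\in\Lambda(k,r)$, the form
$P_\lambda(M+N^\top)$ is weakly positive, and $P_\lambda(M)$ is positive.
\end{proposition}

\begin{proof}
We have $(M+N^\top)_u=M_u+(N_{\bar u})^\top$. By (N1), $M_u$ is Nakano positive
and $N_{\bar u}$ is Nakano non-negative. Apply Proposition \ref{prop:det} for
each $u$ and integrate, using \eqref{eq:avg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:I}]
Choose the basis of $T^*$ dual to a basis of $T$ whose first $n_0$ vectors span
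$U$ and whose other vectors span $V$. The cross terms vanish, so
$\Theta=\Theta_U+\Theta_V$, where $\Theta_U$ involves only the
$dz^\alpha\wedge d\bar z^\beta$ with $\alpha,\beta\leq n_0$, and $\Theta_V$ only
those with $\alpha,\beta>n_0$. Put
$\omega_V=\ii\sum_{\alpha>n_0}dz^\alpha\wedge d\bar z^\alpha$ and
\[
 M=\Theta_U+\varepsilon\omega_VI_r,\qquad
 N=\Theta_V^\top-\varepsilon\omega_VI_r,\qquad \varepsilon>0.
\]
The coefficient matrix of $M$ is block diagonal with positive definite blocks,
so $M$ is Nakano positive. Since $\Theta_V^\top$ is Nakano positive on $V$, the
matrix $N$ is Nakano non-negative for small $\varepsilon$. As $\Theta=M+N^\top$,
Proposition \ref{prop:schur} applies.
\end{proof}

\begin{remark}\label{rem:split}
In the arXiv version of \cite[\S4.2.3]{Wan}, the Schur form is expanded into
terms $(\ii)^{k^2}(-1)^q\psi\wedge\ov\psi$ with
$\psi\in\Lambda^{k-q}U^*\otimes\Lambda^q\ov{V^*}$. These are tested against forms
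$\beta$ each of whose factors lies in $U^*$ or in $V^*$. A general decomposable
$\beta$ has no such factorization, and a term of this shape can then be
negative. For example, take $n=4$, $n_0=k=2$ and
$\psi=dz^1\wedge d\bar z^3+dz^2\wedge d\bar z^4$. On the plane $z^3=z^1$,
$z^4=z^2$, the term $-\psi\wedge\ov\psi$ restricts to
$-(\ii\,dz^1\wedge d\bar z^1+\ii\,dz^2\wedge d\bar z^2)^2$. Formula
\eqref{eq:quat} holds for every decomposable $\beta$, and Lemma \ref{lem:study}
controls all bidegrees at once.
\end{remark}

\section{Strongly decomposable positivity of type II}\label{sec:II}

For bundles of type II, only the Nakano case of Proposition \ref{prop:schur} is
needed.

\begin{proof}[Proof of Theorem \ref{thm:II}]
Let $\Theta=\diag(\Theta_1,\Theta_2)$ as in Definition \ref{def:types}. By (N1),
the matrix $M=\diag(\Theta_1,\Theta_2^\top)$ is Nakano positive. Moreover,
\[
 \det(I+t\Theta)=\det(I+t\Theta_1)\wedge\det(I+t\Theta_2)=\det(I+tM).
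\]
Hence $P_\lambda(\Theta)=P_\lambda(M)$, which is positive by Proposition
\ref{prop:schur}.
\end{proof}

\section{Decomposable positivity}\label{sec:dec}

In this last section we drop the assumption that $M$ is strictly positive.
Following \cite[Definition 2.18]{Fin}, the bundle is \emph{decomposably
positive} if at each point there are $a_{ip},b_{ip}\in T^*$ such that
\begin{equation}\label{eq:dec}
 \frac1{2\pi}\langle R^E(v,\bar v)\xi,\xi\rangle
 =\sum_p\Bigl|\sum_i\xi^ia_{ip}(v)\Bigr|^2
 +\sum_p\Bigl|\sum_i\ov{\xi^i}\,b_{ip}(v)\Bigr|^2,
\end{equation}
and this quantity is positive for all non-zero $v\in T$ and $\xi\in E_x$. By
(N2) and comparison of coefficients, \eqref{eq:dec} says that $\Theta=M+N^\top$
with $M,N$ Nakano non-negative. The second condition is Griffiths positivity.

\begin{proof}[Proof of Theorem \ref{thm:dec}]
Both conditions pass from $\Theta$ to $\Theta_u$, as in (N1) and the proof of
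Proposition \ref{prop:schur}. By \eqref{eq:avg}, it suffices to show that
$\det(M+N^\top)$ is weakly positive when $M,N$ are Nakano non-negative
$k\times k$ matrices and $M+N^\top$ is Griffiths positive. The derivation of
\eqref{eq:quat} used only non-negativity. In that formula, $A$ and $B$ range
independently over the complex spans $\mathcal A$ and $\mathcal B$ of the
matrices $A_p=(a_{ip}(\partial_\alpha))_{i,\alpha\leq k}$ and
$B_p=(b_{ip}(\partial_\alpha))_{i,\alpha\leq k}$. By Lemma \ref{lem:study}, we
only have to find an invertible element of the real vector space
$\mathcal Q=\{Q(A,B):A\in\mathcal A,\ B\in\mathcal B\}$.

We use the maximal rank argument familiar from \cite{Fla}. Suppose that the
largest rank in $\mathcal Q$ is $s<2k$, attained at $Q_0$. We claim that
\begin{equation}\label{eq:rank}
 yQz=0\quad\text{whenever }Q\in\mathcal Q,\ yQ_0=0,\ Q_0z=0.
\end{equation}
Indeed, choose bases of source and target in which $Q_0=\diag(I_s,0)$. For
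$i,j>s$, the minor of $Q_0+tQ$ on rows $1,\dots,s,i$ and columns $1,\dots,s,j$
equals $tQ_{ij}+O(t^2)$. It vanishes for all real $t$, so $Q_{ij}=0$.

The matrices $Q_0$ and $Q_0^\top$ both have the form in Lemma \ref{lem:study},
so their kernels are stable under $J$. Hence there are a column $(v,w)$ in the
kernel of $Q_0$ with $v\neq0$, and a row $(\xi,\eta)$ in its left kernel with
$\xi\neq0$. The row $(-\bar\eta,\bar\xi)$ also lies in the left kernel. Applying
\eqref{eq:rank} to $Q(A,0)$ with the first row and to $Q(0,B)$ with the second,
we get
\[
 \xi Av+\eta\ov Aw=0,\qquad \bar\xi Bv+\bar\eta\ov Bw=0
 \qquad(A\in\mathcal A,\ B\in\mathcal B).
\]
Replacing $A,B$ by $\ii A,\ii B$ separates the terms, so
$\xi A_pv=\bar\xi B_pv=0$ for every $p$. Thus the right side of \eqref{eq:dec},
formed for $M+N^\top$, vanishes at $\xi$ and
$\sum_{\alpha\leq k}v^\alpha\partial_\alpha$. This contradicts Griffiths
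positivity.
\end{proof}

\end{document}
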